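\documentclass[12pt]{amsart}

\usepackage[headings]{fullpage}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{definition}[equation]{Definition}

\def\dd{{\mathbf d}}
\def\ff{{\mathbf f}}
\def\eps{\varepsilon}
\let\ov\overline
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\reg}{reg}

\begin{document}

\title[Fr\"oberg's Conjecture for almost all numbers of generators]{Fr\"oberg's Conjecture holds for almost all numbers of generators}
\author{Claude}
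\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in characteristic zero, the Hilbert function of an ideal generated by general forms of arbitrary degrees $\geq 2$ in $n$ variables is the one predicted by Fr\"oberg in all degrees up to a constant times $(n/\log n)^{1/5}$, with at most one exception. In the same range, with no exception and over any field, the prediction is a lower bound for every quotient defined by forms of those degrees. It follows that Fr\"oberg's Conjecture for $r$ forms of degree $d$ holds in full for a proportion of the values of $r$ which tends to $1$ as $n$ grows, uniformly in $d$. We also obtain the expected asymptotic upper bound $n^2/8r$ for the regularity of $r$ general quadrics when $n\ll r\ll n^2$.
\end{abstract}


\maketitle

\section*{Introduction}
The Eisenbud-Green-Harris Conjecture ({\bf EGH}) and Fr\"oberg's Conjecture ({\bf FC}) concern the two extremes of one problem: what do the degrees of a system of equations say about its Hilbert function? See \cite{EiGrHa}, \cite{Fr} and the surveys \cite{PeSt}, \cite{FrLu}. The first conjecture describes the fastest growth which a quotient of a complete intersection can have. Caviglia and Sbarra \cite{CaSb}, building on the embeddings of Hilbert functions of \cite{CaKu}, showed that it also yields sharp upper bounds for local cohomology. Proofs in characteristic zero of {\bf EGH} and of its Lex-Plus-Power refinement have recently appeared in the preprints \cite{Op1}, \cite{Op2}. This paper deals with the other extreme, about which much less is known.

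Let $A=K[X_1,\dots,X_n]$ and let $\dd=(d_1,\dots,d_r)$ be a sequence of integers $d_i\geq 2$. Set
\[
\sum_{k\geq 0}F_k(n,\dd)\,t^k=\left[\frac{\prod_{i=1}^r(1-t^{d_i})}{(1-t)^n}\right]_+,
\]
where the brackets delete all terms from the first non-positive coefficient onwards. Among the ideals $I$ generated by forms of degrees $\dd$, the general one minimizes every value of the Hilbert function of $A/I$. In 1985 Fr\"oberg \cite{Fr} conjectured that, for such a general ideal in characteristic zero,
\[
({\bf FC})\qquad\qquad \Hilb(A/I)_k=F_k(n,\dd),\quad\hbox{for all }k.
\]
He proved that $\Hilb(A/I)$ is at least the predicted series in the lexicographic order. Even the coefficient-wise inequality, called the weak Fr\"oberg Conjecture in \cite{Ia}, is open.

The conjecture holds when $r\leq n$, when $n=2$ \cite{Fr}, when $n=3$ \cite{An} and when $r=n+1$ \cite{St}; equivalent formulations are in \cite{Pa}. For any number of forms of one degree $d$, Hochster and Laksov \cite{HoLa} settled degree $d+1$. Further cases are due to Aubry \cite{Au}, Migliore and Mir\'o-Roig \cite{MiMi} and Nenashev \cite{Ne}. Boij, Dannetun and Lundqvist \cite{BoDaLu} treat degree $d+2$ for $d>2$, and all degrees up to $2d-1$ when $n$ is large. These are the results closest to ours. They essentially stop before degree $2d$, where the Koszul relations begin. For quadrics, for instance, they give {\bf FC} when $r\geq (n+1)(n+2)/6$, that is, when the quotient vanishes in degree $3$.

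We go beyond degree $2d$, to a range which grows like a power of $n$, and we make no assumption on the number or on the degrees of the forms. Let $\nu_k(\dd)$ be the least number of variables for which $F_k$ is positive. Our main result, Theorem \ref{main}, says that {\bf FC} holds in a degree $k\leq D$ unless $n$ lies within $6\sqrt{D^3n\log n}$ of $\nu_k(\dd)$, provided that $n\geq 10^4D^3\log n$. Consecutive thresholds $\nu_k$ turn out to be far apart. Thus, if $n\geq 10^5D^5\log n$, then for every ideal $I$ generated by forms of degrees $\dd$ over any field
\[
(\text{\bf Theorem \ref{oneexc}})\qquad \Hilb(A/I)_k\geq F_k(n,\dd),\quad\hbox{for all }k\leq D,
\]
and for general forms in characteristic zero {\em equality holds for all $k\leq D$ but at most one}. For most sequences there is no exceptional degree at all. Precisely, fix $d\geq 2$ and $\delta>0$, and let $M\geq n^{(4d+1)/5+\delta}$. Then, as $n\to\infty$,
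\[
(\text{\bf Theorem \ref{density}})\qquad \#\{r\leq M : \hbox{{\bf FC} fails for $r$ forms of degree }d\}=o(M).
\]
In particular {\bf FC} holds for almost all $r\leq\dim_K A_d$. We do not prove the whole conjecture. The exceptional degree remains open, and so do the degrees beyond our range, which matter when $n$ is small or $r$ is close to $n$.

The proof compares the effect of adding a form with that of removing a variable. Differentiating a relation with respect to the coefficients of the forms produces elements killed by a power of the maximal ideal. Their multiples fill a definite part of the socle, and hence of the kernel of a linear form. As a result, the failure of {\bf FC} for $(n,r)$ is at most a weighted average of the failures for $(n-1,r)$ and $(n,r-1)$. An exponential estimate of Chernoff type then shows that, away from the threshold, the failure is less than $1$, hence zero.

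Some of the ingredients have precedents. The differentiation is a form of a classical lemma on linear spaces of matrices, cf. \cite{Fl}, and the way generic ranks vary when a generator is added has been exploited in \cite{Ne} and \cite{DeMa}. Our estimate for the growth of subspaces is a linear version of the product theorem for the normalized matching property \cite{Ha}, \cite{HsKl}. As in \cite{CaKu} and \cite{CaSb}, it proceeds one variable $Z$ at a time, by means of reduction modulo $Z$ and colon by $Z$. The idea of looking for an asymptotic statement was suggested by a theorem on generic subspaces of tensor products \cite{HeLiSuZh}, which is not used in the proofs.

Section 1 fixes the notation and contains the argument with derivations. In Section 2 we study the thresholds and prove the growth estimate, Proposition \ref{growth}. Theorem \ref{main} is proved in Section 3, and Theorem \ref{oneexc} is derived from it in Section 4. The last section deals with forms of equal degree and with the regularity of general quadrics.

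\section{Generic forms}

\subsection{Notation}
Throughout, $\dd=(d_1,\dots,d_r)$ is a possibly empty sequence of integers $\geq 2$, and $\log$ is the natural logarithm. For an integer $m$ we write
\[
\sum_{k\geq 0} c_k(m,\dd)\,t^k=\frac{\prod_{i=1}^r(1-t^{d_i})}{(1-t)^m}.
\]
We shall often use the following observation: if the coefficients of a series are positive up to degree $k$, they remain so after multiplication by a series with non-negative coefficients and constant term $1$.

For $k\geq 1$, the {\em threshold} $\nu_k(\dd)$ is the least $m$ such that $c_0(m,\dd),\dots,c_k(m,\dd)$ are all positive. They are then positive for all larger $m$, and $1=\nu_1\leq\nu_2\leq\cdots\leq r+1$. Thus $F_k(n,\dd)$ equals $c_k(n,\dd)$ if $n\geq\nu_k(\dd)$, and is $0$ otherwise.

Fix an integer $N$. Let $f_1,\dots,f_r$ be forms of degrees $\dd$ in $X_1,\dots,X_N$ whose coefficients are independent indeterminates, and let $L$ be the field which these generate over $\mathbb Q$. Given $0\leq n\leq N$, we denote by $\ff$ the sequence of their images in $L[X_1,\dots,X_n]$ under $X_{n+1},\dots,X_N\mapsto 0$, and by $H_1(\ff)$ its first Koszul homology module. We set
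\[
R(n,\dd)=L[X_1,\dots,X_n]/(\ff),\qquad h_k(n,\dd)=\dim_LR(n,\dd)_k,\qquad y_k(n,\dd)=\dim_LH_1(\ff)_k .
\]
These numbers do not change if $N$ or $L$ is enlarged.

The dimension of $(\ff)_k$ is the rank of a matrix whose entries are coefficients of the $f_i$ or zero. Therefore $\Hilb(A/I)_k\geq h_k(n,\dd)$ for every field $K$ and every ideal $I$ generated by forms of degrees $\dd$. Equality holds for general forms in characteristic zero. So {\bf FC} states that $h_k(n,\dd)=F_k(n,\dd)$.

\subsection{Removing a form or a variable}
Let $R=R(n,\dd)$. If $r\geq 1$ we put
\[
\dd'=(d_1,\dots,d_{r-1}),\qquad d=d_r,\qquad \ff=(\ff',f),\qquad R'=R(n,\dd'),
\]
so that $R=R'/fR'$. If $n\geq 1$ we put $Z=X_n$, and a bar denotes reduction modulo $Z$, so that $\ov R=R(n-1,\dd)$. For a given degree $k$ we consider the multiplication maps
\[
\mu_f\colon R'_{k-d}\longrightarrow R'_k,\qquad\qquad \mu_Z\colon R_{k-1}\longrightarrow R_k .
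\]
Their ranks are
\begin{equation}\label{ranks}
\rank\mu_f=h_k(n,\dd')-h_k(n,\dd),\qquad \rank\mu_Z=h_k(n,\dd)-h_k(n-1,\dd),
\end{equation}
and their kernels appear in the standard exact sequences of Koszul homology
\begin{gather}
H_1(\ff')_{k-d}\longrightarrow H_1(\ff')_k\longrightarrow H_1(\ff)_k\longrightarrow\Ker\mu_f\longrightarrow 0,\label{seqf}\\
H_1(\ff)_{k-1}\longrightarrow H_1(\ff)_k\longrightarrow H_1(\ov\ff)_k\longrightarrow\Ker\mu_Z\longrightarrow 0.\label{seqZ}
\end{gather}

\begin{definition}
The pair $(n,\dd)$ is {\em regular up to degree $k$} if $y_j(n,\dd)=0$ for all $j\leq k$.
\end{definition}

\begin{lemma}\label{regular}
If $(n,\dd)$ is regular up to degree $k$, then $h_j(n,\dd)=c_j(n,\dd)$ for all $j\leq k$, and $h_{k+1}(n,\dd)\geq c_{k+1}(n,\dd)$.
\end{lemma}
\begin{proof}
The case $r=0$ is clear. Let $r\geq 1$. By \eqref{seqf} and induction on the degree, $(n,\dd')$ is regular up to degree $k$. We always have $h_j(n,\dd)\geq h_j(n,\dd')-h_{j-d}(n,\dd')$, and by \eqref{seqf} this is an equality for $j\leq k$. Induction on $r$ concludes the proof.
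\end{proof}

\subsection{Derivations}
The next result is the only place where genericity and characteristic zero are used.

\begin{proposition}\label{derivation}
Let $r\geq 1$ and $k\geq d$. There are subspaces $C_i\subseteq R_{k-id}$, for $1\leq i\leq k/d$, such that $R_{id}\,C_i=0$ and
\[
\rank\mu_f=\sum_i\codim C_i,\qquad\qquad \dim\Ker\mu_f\leq\sum_i\dim C_i .
\]
\end{proposition}
\begin{proof}
For $i\geq 0$ let $C_i$ be the image in $R_{k-id}$ of $\{a\in R'_{k-id} : f^ia=0\}$. In particular $C_0=0$. Multiplication by $f^i$ induces an isomorphism $R_{k-id}/C_i\simeq (f^iR'/f^{i+1}R')_k$. Summing over $i\geq 1$ gives the formula for the rank. Moreover $(f^{i-1}R'/f^iR')_{k-d}$ is a quotient of $R_{k-id}$. Hence $\dim R'_{k-d}\leq\sum_{i\geq 1}\dim R_{k-id}$, and the bound for the kernel follows.

Let $g$ be a monomial of degree $d$ in $X_1,\dots,X_n$, and let $\partial$ be the partial derivative on $L$ with respect to the coefficient of $g$ in $f$. We let it act on polynomials coefficient-wise. It kills $f_1,\dots,f_{r-1}$, so it induces a degree-preserving derivation of the ring $R'$, and $\partial f=g$. If $f^ia=0$ with $i\geq 1$, applying $\partial$ gives
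\[
f^{i-1}(i\,ga+f\,\partial a)=0 .
\]
Since $i$ is invertible, the class of $ga$ in $R$ belongs to $C_{i-1}$. Thus $R_d\,C_i\subseteq C_{i-1}$, and by iteration $R_{id}\,C_i\subseteq C_0=0$.
\end{proof}

\section{Thresholds and the growth of subspaces}
In this section $D\geq 2$ is fixed and $s=128D$. Fr\"oberg's series is easier to control after multiplication by $(1-t^2)^s$. This is only a numerical device, and no form is added to $\ff$. We set
\[
\sum_{j\geq 0}p_j(m,\dd)\,t^j=(1-t^2)^s\,\frac{\prod_{i=1}^r(1-t^{d_i})}{(1-t)^m},
\]
with $p_j=0$ for $j<0$, and we omit $\dd$ when it is clear from the context. For $k\geq 1$ let $\tau_k=\tau_k(\dd)$ be the least $m$ such that $p_0(m),\dots,p_k(m)$ are all positive. Multiplication by $(1-t^2)^{-s}$ and by $(1+t)^s$ shows that
\begin{equation}\label{padding}
\nu_k\leq\tau_k\leq\nu_k+s .
\end{equation}
For $m\geq\tau_k$ we put $\rho_k(m)=p_k(m)/p_{k-1}(m)$.

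Two recursions will be needed. The first is $p_j(m)=p_j(m-1)+p_{j-1}(m)$. It gives
\begin{equation}\label{rhorec}
\rho_k(m)=1+\rho_k(m-1)-\frac{\rho_k(m-1)}{\rho_{k-1}(m)},\quad\hbox{for }k\geq 2\hbox{ and }m>\tau_k .
\end{equation}
The second comes from the logarithmic derivative of the series:
\begin{equation}\label{logder}
jp_j=mP_{j-1}-G_j,\qquad\hbox{where }\ P_j=p_0+\cdots+p_j,\quad G_j=\sum_{i\geq 2}q_i\,p_{j-i}.
\end{equation}
Here $q_i$ is the sum of those entries of the list $d_1,\dots,d_r,2,\dots,2$, with $s$ added copies of $2$, which divide $i$. Note that $q_i\geq 0$ and $q_2\geq 2s$.

\begin{lemma}\label{ratios}
Let $1\leq k\leq D$ and $m\geq\tau_k$.\\
{\rm (a)} If $k\geq 2$, then $\rho_{k-1}(m)>\max\{4,\frac{m}{8k}\}$ and $\rho_{k-1}(m)\geq\rho_k(m)$.\\
{\rm (b)} If $m=\tau_k$, then $\rho_k(m)\leq 1$. If $m>\tau_k$, then $0\leq\rho_k(m)-\rho_k(m-1)\leq 1$.
\end{lemma}
\begin{proof}
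We use induction on $k$. For $k=1$ we have $\tau_1=1$ and $\rho_1(m)=m$. Let $k\geq 2$. Unless otherwise stated, all quantities are evaluated at $m$. By induction $\rho_1\geq\cdots\geq\rho_{k-1}$, and $\rho_j>4$ for $j\leq k-2$. It follows that $P_{k-2}<2p_{k-2}$, and that $G_j/p_{j-2}$ is non-decreasing in $j$ for $2\leq j\leq k$.

Put $z=P_{k-1}/p_{k-2}$. Since $p_k>0$, \eqref{logder} gives
\[
mz>G_k/p_{k-2}\geq 2s .
\]
We claim that also $z>\frac m{4k}$. If $(k-1)\rho_{k-1}\geq m/2$, this follows from $z>\rho_{k-1}$. Otherwise let $j\leq k-1$ be the least index with $j\rho_j<m/2$. Then $j\geq 2$, and by \eqref{logder}
\[
G_j\geq mp_{j-1}-jp_j\geq\frac m2\,\rho_{j-1}\,p_{j-2}\geq\frac{m^2}{4k}\,p_{j-2}.
\]
Hence $mz>G_k/p_{k-2}\geq G_j/p_{j-2}\geq \frac{m^2}{4k}$, as claimed. The two bounds together give $z^2>\frac s{2k}\geq 64$. Therefore $\rho_{k-1}>z-2>z/2>\max\{4,\frac m{8k}\}$.

We prove the remaining statements by induction on $m$. For $j\leq k-1$ we now know that $p_j(m-1)=p_j-p_{j-1}>0$. So, if $m=\tau_k$, then $p_k(m-1)\leq 0$, that is $\rho_k\leq 1<\rho_{k-1}$. If $m>\tau_k$, put $e=\rho_k(m-1)$ and $e'=\rho_{k-1}(m)$. The two inductive hypotheses give $e\leq\rho_{k-1}(m-1)\leq e'$. By \eqref{rhorec},
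\[
\rho_k-e=1-e/e'\in[0,1],\qquad\quad e'-\rho_k=(e'-e)(1-1/e')\geq 0. \qedhere
\]
\end{proof}

Part (b) implies $\rho_{k-1}(m)\leq m-\tau_{k-1}+1$. Taking $m=\tau_k$ in (a), we see that consecutive thresholds are well separated:
\begin{equation}\label{gap}
\tau_k-\tau_{k-1}+1>\max\left\{4,\frac{\tau_k}{8k}\right\},\quad\hbox{for }2\leq k\leq D.
\end{equation}

Next we measure by how much a single form moves the threshold. Fix $2\leq k\leq D$, and extend each $p_j$ to real arguments by linear interpolation between consecutive integers. The slope of $p_k$ on $[m-1,m]$ is $p_{k-1}(m)$. Hence $p_k$ vanishes at the point
\[
\xi(\dd)=\tau_k-\rho_k(\tau_k)\in[\tau_k-1,\tau_k).
\]
We also set $\varphi(\dd)=\xi(\dd)+32k\log\xi(\dd)$. By \eqref{gap} we have $\xi(\dd)>1$, so $\varphi(\dd)\geq\xi(\dd)$. Finally, if $r\geq 1$ and $d=d_r\leq k$, we define
\[
\alpha(m)=\sum_{i\geq 1}\frac{p_{k-id}(m,\dd)}{p_{k-1}(m,\dd)},\quad\hbox{for integers }m\geq\tau_{k-1}(\dd).
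\]
By Lemma \ref{ratios} (b), $\alpha$ is a non-increasing function of $m$.

\begin{lemma}\label{step}
Let $r\geq 1$, $d\leq k$, $\tau=\tau_k(\dd)$ and $\Delta=\xi(\dd)-\xi(\dd')$. Then
\[
\tfrac12\,\alpha(\tau)\leq\Delta\leq\alpha(\tau-1)<1\qquad\hbox{and}\qquad\alpha(\tau)\leq\varphi(\dd)-\varphi(\dd').
\]
\end{lemma}
\begin{proof}
Write $\tau'=\tau_k(\dd')$, $\xi=\xi(\dd)$ and $\xi'=\xi(\dd')$. Multiplication by $(1-t^d)^{-1}$ and by $1+t+\cdots+t^{d-1}$ shows that $\tau-1\leq\tau'\leq\tau$. Thus $\xi$ and $\xi'$ lie in $[\tau-2,\tau]$. By \eqref{gap}, the functions $p_j=p_j(\,\cdot\,,\dd)$ with $0\leq j\leq k-1$ are positive and non-decreasing on this interval, and $p_k$ is increasing there.

Let $Q=\sum_{i\geq 1}p_{k-id}$. Then $p_k(\,\cdot\,,\dd')=p_k+Q$, whence $p_k(\xi)-p_k(\xi')=Q(\xi')>0$. So $\Delta>0$. On $[\xi',\xi]$ the slope of $p_k$ is between $p_{k-1}(\tau')$ and $p_{k-1}(\tau)$. Consequently
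\[
\frac{Q(\tau-2)}{p_{k-1}(\tau)}\leq\Delta\leq\frac{Q(\tau')}{p_{k-1}(\tau')}=\alpha(\tau')\leq\alpha(\tau-1).
\]
By Lemma \ref{ratios} we have $\rho_j(\tau-1)>3$ for $j\leq k-1$. Hence $\alpha(\tau-1)\leq\sum_{i\geq 1}3^{1-id}<1$.

Put $\rho=\rho_{k-1}(\tau)>\max\{4,\frac\tau{8k}\}$. For $j\leq k-1$ we have
\[
p_j(\tau-2)=p_j(\tau)-2p_{j-1}(\tau)+p_{j-2}(\tau)\geq(1-2/\rho)\,p_j(\tau).
\]
Therefore $\Delta\geq(1-2/\rho)\,\alpha(\tau)\geq\alpha(\tau)/2$. Finally, since $\xi<\tau$,
\[
\alpha(\tau)\leq(1+4/\rho)\,\Delta\leq(1+32k/\tau)\,\Delta\leq\Delta+32k(\log\xi-\log\xi'). \qedhere
\]
\end{proof}

We now return to the algebras. If their thresholds are known up to an error $v$, then the ratios $\rho_j$ control the growth of {\em every} subspace.

\begin{proposition}\label{growth}
Fix $\dd$ and integers $v\geq 1$ and $l\leq D$. In what follows $j$ ranges over $1,\dots,l$ and $n$ over $0,\dots,N$. We let $R=R(n,\dd)$, and $U$ is any subspace of $R_{j-1}$.\\
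{\rm (a)} Suppose that $(n,\dd)$ is regular up to degree $j$ whenever $n\geq\tau_j+v-1$. Then
\[
\dim R_1U\geq\rho_j(m)\dim U,\quad\hbox{whenever }m=n-v\geq\tau_j .
\]
{\rm (b)} Suppose that $h_j(n,\dd)=0$ whenever $n\leq\tau_j-v$. Then
\[
\codim R_1U\leq\rho_j(m)\codim U,\quad\hbox{whenever }m=n+v\geq\tau_j .
\]
\end{proposition}
\begin{proof}
We use induction on $n+j$. For $j=1$ both statements hold, because $\dim R_1=n$ and $\rho_1(m)=m$. Let $j\geq 2$.

In (a), the pair $(n-1,\dd)$ is regular up to degree $j$. By \eqref{seqZ}, multiplication by $Z$ is then injective on $R_{j-2}$ and on $R_{j-1}$. This settles the case $m=\tau_j$, where $\rho_j(m)\leq 1$. In (b) we have $R_j=0$ if $m=\tau_j$ or $n=0$. So in both parts we may assume that $m>\tau_j$ and $n\geq 1$.

Put $e=\rho_j(m-1)$, $e'=\rho_{j-1}(m)$ and $\theta=e/e'$. By \eqref{rhorec} and Lemma \ref{ratios}, $\rho_j(m)=1+e-\theta$ and $0\leq\theta\leq 1$. Let $W=R_1U$. Let $U:Z\subseteq R_{j-2}$ and $W:Z\subseteq R_{j-1}$ be the preimages of $U$ and $W$ under multiplication by $Z$. Then
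\[
\ov W=\ov R_1\ov U,\qquad W:Z\supseteq U,\qquad W:Z\supseteq R_1(U:Z).
\]

In (a), injectivity gives $\dim U=\dim\ov U+\dim(U:Z)$, and likewise for $W$. We apply the inductive hypothesis to $\ov U$ and to $U:Z$, and obtain
\begin{align*}
\dim W&\geq e\dim\ov U+\max\{\dim U,\ e'\dim(U:Z)\}\\
&\geq e\dim\ov U+(1-\theta)\dim U+\theta e'\dim(U:Z)=\rho_j(m)\dim U.
\end{align*}

In (b), the exact sequence
\[
0\longrightarrow R_{j-2}/(U:Z)\longrightarrow R_{j-1}/U\longrightarrow\ov R_{j-1}/\ov U\longrightarrow 0
\]
gives $\codim U=\codim\ov U+\codim(U:Z)$, and likewise for $W$. By induction,
\begin{align*}
\codim W&\leq e\codim\ov U+\min\{\codim U,\ e'\codim(U:Z)\}\\
&\leq e\codim\ov U+(1-\theta)\codim U+\theta e'\codim(U:Z)=\rho_j(m)\codim U. \qedhere
\end{align*}
\end{proof}

\section{The main theorem}
Fr\"oberg's Conjecture predicts that generic forms behave like a regular sequence up to degree $k$ when $n\geq\nu_k$, and that they generate all forms of degree $k$ when $n<\nu_k$. We prove both statements up to an error in $n$ which does not depend on $\dd$.

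\begin{theorem}\label{main}
Let $D,N\geq 2$ be integers with $N\geq 10^4D^3\log N$, and let $w=6\sqrt{D^3N\log N}$. Then, for every $\dd$, every $0\leq n\leq N$ and every $1\leq k\leq D$, the following hold.\\
{\rm (a)} If $n\geq\nu_k(\dd)+w$, then $(n,\dd)$ is regular up to degree $k$.\\
{\rm (b)} If $n\leq\nu_k(\dd)-w$, then $h_k(n,\dd)=0$.\\
In both cases $h_k(n,\dd)=F_k(n,\dd)$.
\end{theorem}

Before giving the proof we introduce the function which will bound the failure of {\bf FC}. Let
\[
\eps=\sqrt{\frac{D\log N}{N}},\qquad u=\lceil 5\eps N\rceil,\qquad B(a,b)=N^{2D}(1-\eps)^{-a}(1+\eps)^{-b},
\]
where $a$ and $b$ are real numbers. The hypothesis on $N$ gives $\log N\geq 10$ and $\eps\leq 1/200$. Hence $\eps N\geq 200D\log N\geq 2000D$, and with $s=128D$ as above we have
\begin{equation}\label{constants}
s+2\leq\eps N/10,\qquad 32D\log N\leq\eps N/6,\qquad Du+s\leq 6D\eps N=w\leq N .
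\end{equation}

\begin{lemma}\label{barrier}
{\rm (a)} If $a\geq\max\{0,b\}$, then $B(a,b)\geq N^{2D}$.\\
{\rm (b)} If $0\leq a\leq 2N$ and $b-a\geq 4.5\,\eps N$, then $B(a,b)<1$.\\
{\rm (c)} If $0\leq\theta\leq 1$, then both $B(a-\theta,b)+\theta B(a,b-1)$ and $B(a,b-\theta)+\theta B(a-1,b)$ are at most $(1+\theta)B(a,b)$.
\end{lemma}
\begin{proof}
We can write $B(a,b)=N^{2D}(1-\eps^2)^{-a}(1+\eps)^{a-b}$, which gives (a). Since $\log N^{2D}=2\eps^2N$, $-\log(1-\eps^2)\leq 1.01\,\eps^2$ and $\log(1+\eps)\geq 0.99\,\eps$, in (b) we get
\[
\log B(a,b)\leq(2+2.02-4.455)\,\eps^2N<0 .
\]
Part (c) follows from Bernoulli's inequality $(1\pm\eps)^\theta\leq 1\pm\theta\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The last assertion follows from (a), (b) and Lemma \ref{regular}. By \eqref{padding} and \eqref{constants}, it is enough to prove the following two statements, for all $\dd$ and all $0\leq n\leq N$:
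\begin{itemize}
\item[$({\rm a}_k)$] if $n\geq\tau_k(\dd)+ku$, then $(n,\dd)$ is regular up to degree $k$;
\item[$({\rm b}_k)$] if $n\leq\tau_k(\dd)-ku$, then $h_k(n,\dd)=0$.
\end{itemize}
We use induction on $k$. For $k=1$ the first statement is trivial and the second is vacuous. Let $2\leq k\leq D$ and set $v=(k-1)u+1$. By induction, both parts of Proposition \ref{growth} apply to every $\dd$, with this $v$ and with $l=k-1$. Forms of degree greater than $k$ affect none of the quantities involved, so we only consider sequences whose entries are at most $k$. We use the maps $\mu_f$ and $\mu_Z$ and the functions $\xi$, $\varphi$ and $\alpha$ in degree $k$.

Let $r,n\geq 1$, and let $C_i$ be as in Proposition \ref{derivation}. The subspace $R_{id-1}C_i$ of $R_{k-1}$ is killed by $R_1$. In particular
\begin{equation}\label{socle}
R_{id-1}C_i\subseteq\Ker\mu_Z,\quad\hbox{for all }i.
\end{equation}

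\noindent
\framebox{Proof of $({\rm a}_k)$} We only need sequences with $\tau_k(\dd)\leq N$, and this condition passes from $\dd$ to $\dd'$. For such a sequence $c_k(N,\dd')-c_k(N,\dd)=c_{k-d}(N,\dd')\geq 1$, and $c_k(N,\dd)>0$. Thus $r\leq c_k(N,\emptyset)\leq N^k$, and counting Koszul chains we find $y_k(n,\dd)\leq N^{2D}$. We claim that
\begin{equation}\label{claima}
y_k(n,\dd)\leq B(\varphi(\dd),m),\quad\hbox{where }m=n-v .
\end{equation}

We argue by induction on $n+r$. If $r=0$, the left-hand side is zero. If $m<\tau_k(\dd)$, which includes the case $n=0$, then $m\leq\varphi(\dd)$ and Lemma \ref{barrier} (a) applies. Suppose now that $r\geq 1$ and $m\geq\tau_k(\dd)$. We apply Proposition \ref{growth} (a) in the degrees $k-id+1,\dots,k-1$, and deduce from \eqref{socle} that
\[
\dim C_i\leq\frac{p_{k-id}(m)}{p_{k-1}(m)}\,\dim\Ker\mu_Z .
\]
Let $\theta=\alpha(m)$. Summing over $i$, Proposition \ref{derivation} gives $\dim\Ker\mu_f\leq\theta\dim\Ker\mu_Z$. By \eqref{seqf}, $y_k(n,\dd)\leq y_k(n,\dd')+\dim\Ker\mu_f$. On the other hand $H_1(\ff)_{k-1}=0$ by $({\rm a}_{k-1})$, so \eqref{seqZ} yields $\dim\Ker\mu_Z=y_k(n-1,\dd)-y_k(n,\dd)$. Altogether,
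\[
(1+\theta)\,y_k(n,\dd)\leq y_k(n,\dd')+\theta\,y_k(n-1,\dd).
\]
Since $\alpha$ is non-increasing, Lemma \ref{step} shows that $\theta<1$ and $\varphi(\dd')\leq\varphi(\dd)-\theta$. By induction, the right-hand side is therefore at most
\[
B(\varphi(\dd)-\theta,m)+\theta B(\varphi(\dd),m-1).
\]
Now \eqref{claima} follows from Lemma \ref{barrier} (c).

Let $n\geq\tau_k(\dd)+ku$. Then $m-\varphi(\dd)\geq u-1-32D\log N\geq 4.5\,\eps N$ by \eqref{constants}, and in particular $\varphi(\dd)\leq N$. By Lemma \ref{barrier} (b) the integer $y_k(n,\dd)$ is less than $1$, hence zero. Together with $({\rm a}_{k-1})$, this proves $({\rm a}_k)$.

\medskip
\noindent
\framebox{Proof of $({\rm b}_k)$} Clearly $h_k(n,\dd)\leq N^{2D}$. This time we claim that
\begin{equation}\label{claimb}
h_k(n,\dd)\leq B(m,\xi(\dd)),\quad\hbox{where }m=n+v .
\end{equation}

Again we use induction on $n+r$. The left-hand side vanishes if $n=0$, and by $({\rm b}_{k-1})$ it also vanishes if $m\leq\tau_{k-1}(\dd)$. If $m\geq\tau_k(\dd)$, then Lemma \ref{barrier} (a) applies. This includes the case $r=0$, where $\tau_k\leq s+1\leq v$. We are left with $r,n\geq 1$ and $\tau_{k-1}(\dd)<m<\tau_k(\dd)$. By \eqref{socle} and Proposition \ref{growth} (b),
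\[
\rank\mu_Z\leq\codim R_{id-1}C_i\leq\frac{p_{k-1}(m)}{p_{k-id}(m)}\,\codim C_i .
\]
Thus Proposition \ref{derivation} gives $\rank\mu_f\geq\alpha(m)\rank\mu_Z$. Let $\Delta=\xi(\dd)-\xi(\dd')$. By Lemma \ref{step}, $0<\Delta<1$ and $\alpha(m)\geq\Delta$. In view of \eqref{ranks}, we obtain
\[
(1+\Delta)\,h_k(n,\dd)\leq h_k(n,\dd')+\Delta\,h_k(n-1,\dd).
\]
By induction, the right-hand side is at most $B(m,\xi(\dd)-\Delta)+\Delta B(m-1,\xi(\dd))$. So \eqref{claimb} follows from Lemma \ref{barrier} (c).

Let $n\leq\tau_k(\dd)-ku$. Then $m\leq 2N$ and $\xi(\dd)-m\geq u-2\geq 4.5\,\eps N$. By Lemma \ref{barrier} (b) we conclude that $h_k(n,\dd)=0$.
\end{proof}

\section{A Fr\"oberg-type inequality for arbitrary ideals}
When $n$ is large with respect to $D$, the error $w$ is smaller than the gap between consecutive thresholds near $n$. This leaves room for only one degree in which {\bf FC} can fail.

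\begin{theorem}\label{oneexc}
Let $D,n\geq 2$ be integers with $n\geq 10^5D^5\log n$, let $K$ be any field, and let $I\subseteq A=K[X_1,\dots,X_n]$ be generated by forms of degrees $\dd$. Then
\[
\Hilb(A/I)_k\geq F_k(n,\dd),\quad\hbox{for all }k\leq D.
\]
If $K$ has characteristic zero and the forms are general, then equality holds for all $k\leq D$ with at most one exception.
\end{theorem}
\begin{proof}
We apply Theorem \ref{main} with $N=n$. The hypothesis gives $w\leq\frac n{50D}$, and $s+1\leq w$ by \eqref{constants}. We say that a degree $1\leq k\leq D$ is {\em critical} if $|n-\nu_k(\dd)|<w$. In all other degrees $k\leq D$ we have $h_k(n,\dd)=F_k(n,\dd)$.

Suppose that there are two critical degrees. Since the thresholds are non-decreasing, there are two consecutive ones, say $k-1$ and $k$. By \eqref{padding} and \eqref{gap},
\[
\frac{n-w}{8D}<\frac{\tau_k}{8k}<\tau_k-\tau_{k-1}+1\leq 2w+s+1\leq\frac{3n}{50D},
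\]
which is absurd. So at most one degree $k$ is critical.

For such a degree we have $k\geq 2$, because $\nu_1=1$. Also $n\geq\nu_{k-1}+w$, because $k-1$ is not critical. Hence $(n,\dd)$ is regular up to degree $k-1$, and Lemma \ref{regular} gives $h_k(n,\dd)\geq\max\{0,c_k(n,\dd)\}\geq F_k(n,\dd)$. The comparison of $\Hilb(A/I)_k$ with $h_k(n,\dd)$ made in Section 1 completes the proof.
\end{proof}

\begin{remark}
The discrepancy in a critical degree $k$ is small. By Theorem \ref{main} (b), $h_k(n-\lceil 2w\rceil,\dd)=0$. So \eqref{ranks} gives $0\leq F_k(n,\dd)\leq h_k(n,\dd)\leq\lceil 2w\rceil\dim_KA_{k-1}$. For fixed $D$, the last term is $O\big(\sqrt{\log n/n}\,\big)\cdot\dim_KA_k$.
\end{remark}

\section{Forms of equal degree and regularity}
In this section all forms have the same degree $d\geq 2$, and we write $r$ in place of $\dd=(d,\dots,d)$. If there are enough forms, the quotient vanishes within the range of Theorem \ref{oneexc}, and our results describe its whole Hilbert series.

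\begin{theorem}[{\bf FC} for almost all $r$]\label{density}
Fix $d\geq 2$ and $\delta>0$, and let $M_0=n^{(4d+1)/5+\delta}$.\\
{\rm (a)} If $n$ is large enough and $r\geq M_0$, then $h_k(n,r)\geq F_k(n,r)$ for all $k$, with equality for all $k$ but at most one.\\
{\rm (b)} The number of $r\leq M$ for which {\bf FC} fails is $o(M)$ as $n\to\infty$, uniformly for $M\geq M_0$.
\end{theorem}
\begin{proof}
We may assume that $\delta<1/5$. Let $D=\lfloor n^{1/5-\delta/d}\rfloor$ and $N=n$. For large $n$ we have $D\geq d$, Theorem \ref{oneexc} applies, and $Dw=o(n)$.

(a) We evaluate \eqref{logder} at $m=\tau_D(r)$. For $1\leq j\leq D$, Lemma \ref{ratios} gives $P_{j-1}<2p_{j-1}$, and therefore $\rho_j<2m/j$. Since $p_D>0$, we also have $rp_{D-d}\leq G_D<2mp_{D-1}$. Hence
\[
r<2m\,\rho_{D-1}\cdots\rho_{D-d+1}\leq\frac{(2m)^d}{(D-d+1)^{d-1}} .
\]
Put $r_0=(4n)^d/(D-d+1)^{d-1}$, and observe that $r_0=O(n^{-\delta/d}M_0)$. If $r\geq r_0$, then $\tau_D(r)>2n$, and so $\nu_D(r)\geq n+w$. Thus $h_k(n,r)=F_k(n,r)=0$ for all $k\geq D$, and Theorem \ref{oneexc} takes care of the lower degrees.

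(b) Since $r_0=o(M)$, we may ignore the values $r<r_0$. For any other $r$, {\bf FC} can fail only if some degree $d\leq k\leq D$ is critical. We fix $k$ and count the $r\leq M$ for which this happens.

Take such an $r$ and let $\tau=\tau_k(r)>n-w$. At $m=\tau$, formula \eqref{logder} reads
\[
kp_k=\tau P_{k-1}-dr\,\alpha(\tau)\,p_{k-1}-2s\sum_{i\geq 1}p_{k-2i}.
\]
By Lemma \ref{ratios}, $p_k\leq p_{k-1}$ and the last sum is less than $p_{k-1}/2$. Hence $dr\,\alpha(\tau)\geq\tau-k-s\geq n/2$, and Lemma \ref{step} gives
\[
\xi(r)-\xi(r-1)\geq\frac n{4dM}.
\]
The function $\xi$ is increasing in $r$. When $k$ is critical for $r$, the value $\xi(r)$ lies in the interval $(n-w-1,\,n+w+s)$, whose length is at most $3w$. So there are at most $1+12dMw/n$ such values of $r$. Summing over $k$ we get at most $D+12dM\cdot Dw/n=o(M)$.
\end{proof}

\begin{corollary}
The proportion of the integers $1\leq r\leq\dim_KA_d$ for which {\bf FC} fails for $r$ forms of degree $d$ tends to $0$ as $n\to\infty$, uniformly in $d\geq 2$.
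\end{corollary}
\begin{proof}
By \cite{HoLa}, in degree $d+1$ the ideal of $r$ general forms of degree $d$ has dimension $\min\{rn,\dim_KA_{d+1}\}$. So {\bf FC} holds when $rn\geq\dim_KA_{d+1}$, and the proportion is at most $\frac1{d+1}+\frac1n$. For each fixed $d$ it tends to $0$ by Theorem \ref{density}, because $(4d+1)/5<d$. The two facts together give the uniform statement.
\end{proof}

Our last application concerns Castelnuovo-Mumford regularity, which for an Artinian quotient is the top non-zero degree. For overdetermined systems of quadrics it governs the cost of computing a Gr\"obner basis. It is usually estimated under the assumption that the system is semi-regular, cf. \cite{BaFaSaYa}, an assumption which implies {\bf FC}. We prove the resulting upper bound unconditionally, as soon as $r/n\to\infty$.

\begin{theorem}[Regularity of general quadrics]\label{quadrics}
Let $K$ have characteristic zero and let $I\subseteq A$ be generated by $r=r(n)$ general quadrics, where $r/n\to\infty$ and $r/n^2\to 0$. Then
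\[
\reg(A/I)\leq(1+o(1))\,\frac{n^2}{8r}.
\]
If moreover $r^3/(n^5\log n)\to\infty$, then $\reg(A/I)=(1+o(1))\,n^2/(8r)$.
\end{theorem}
\begin{proof}
Consider the Hermite polynomials, defined by $\exp(\lambda z-z^2/2)=\sum_k{\rm He}_k(\lambda)z^k/k!$. The zeros of ${\rm He}_k$ are real and simple, and the largest one is asymptotic to $2\sqrt k$, see \cite{Sz}, Section 6.32. So, given $0<\eta<1/2$, we can fix $k\geq 2$ and $\lambda>2\sqrt{k(1-\eta)}$ with ${\rm He}_k(\lambda)<0$.

For an integer $b$, put $a=\lceil b^2/(8k(1-\eta))\rceil$ and $m=\lfloor\lambda\sqrt{2a}\rfloor$. Substituting $t=z/\sqrt{2a}$ in $(1-t^2)^a/(1-t)^m$, we see that $c_k(m,a)/(2a)^{k/2}$ tends to ${\rm He}_k(\lambda)/k!$ as $b\to\infty$. Hence $\nu_k(a)>m$ for large $b$. Since $m/b$ tends to a limit greater than $1$, Theorem \ref{main} (b) with $N=b$ and $D=k$ gives $h_k(b,a)=0$ for large $b$.

Now take $b=\lfloor 8k(1-2\eta)r/n\rfloor$ and $g=\lceil n/b\rceil$. Then $b\to\infty$ and $b=o(n)$, so that $ga\leq r$ for large $n$. Consider the tensor product of $g$ algebras, each defined by $a$ general quadrics in $b$ variables. It vanishes in degree $gk$. We set $gb-n$ variables equal to zero and add $r-ga$ further quadrics, and conclude that $h_{gk}(n,r)=0$. Thus
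\[
\reg(A/I)<gk=(1+o(1))\,\frac{n^2}{8r(1-2\eta)},
\]
and $\eta$ is arbitrarily small.

For the second statement, let $m$ be any positive integer and $c_j=c_j(m,r)$. The logarithmic derivative of $(1-t^2)^r/(1-t)^m$ gives
\[
(j+1)c_{j+1}=mc_j-(2r-m-j+1)c_{j-1}.
\]
If $jc_j\geq\frac m2c_{j-1}>0$ and $j\leq m^2/(8r)$, then $(j+1)c_{j+1}\geq(m-4rj/m)c_j\geq\frac m2c_j$. By induction, $\nu_j(r)\leq m$ for all $j\leq m^2/(8r)$.

Let $D=\lfloor n^2/(8r)\rfloor$ and $N=n$. The additional hypothesis says that $D^3\log n=o(n)$, so Theorem \ref{main} applies and $w=o(n)$. With $m=\lfloor n-w\rfloor$ and $j=\lfloor m^2/(8r)\rfloor$ it gives $h_j(n,r)=F_j(n,r)>0$. Hence $\reg(A/I)\geq j=(1-o(1))\,n^2/(8r)$.
\end{proof}

\end{document}
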